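\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{A Short Proof that Exponentially Mixing SRB Measures are Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Maldonado showed that an SRB measure of a $C^{1+\alpha}$ diffeomorphism is Bernoulli if it mixes exponentially, or if it is the limit of an almost exponentially mixing volume. We give a short proof of both statements. The only geometric step is a coupling between an unstable manifold and an exponentially small translate of it. The argument needs no Lyapunov charts, covers by boxes or fake center stable foliations.
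\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main theorems}

Throughout, $M$ is a closed Riemannian manifold, $f\colon M\to M$ is a $C^{1+\alpha}$ diffeomorphism with $0<\alpha\le 1$, and $\mu$ is an invariant Borel probability measure. The pair $(f,\mu)$ is \emph{exponentially mixing} if there are constants $\ell,\beta,C>0$ for which
\begin{equation}\label{H1}
\left|\int (g\circ f^n)\,h\,d\mu-\int g\,d\mu\int h\,d\mu\right|\le C e^{-\beta n}\|g\|_{C^\ell}\|h\|_{C^\ell}
\end{equation}
whenever $g,h\in C^\ell(M)$ and $n\ge1$. Enlarging $\ell$ only weakens the condition, so we take $\ell$ to be an integer.

Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKRH} proved that \eqref{H1} implies the Bernoulli property when $\mu$ is smooth. Maldonado \cite{Mal} extended their theorem as follows.

\begin{mainthm}\label{thmA}
If $\mu$ is an SRB measure and $(f,\mu)$ is exponentially mixing, then $(M,\mu,f)$ is Bernoulli.
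\end{mainthm}

The second result of \cite{Mal} concerns the normalized volume $m$, which need not be invariant. Volume is \emph{almost exponentially mixing} if $|\int (g\circ f^n)h\,dm|$ is bounded by the right side of \eqref{H1} for all $g,h\in C^\ell(M)$ with $\int h\,dm=0$. Under this assumption, Ben Ovadia and Rodriguez Hertz \cite{BORH} obtain an invariant probability measure $\mu$ such that, for suitable constants and all $g,h\in C^\ell(M)$,
\begin{equation}\label{H2}
\left|\int (g\circ f^n)\,h\,dm-\int g\,d\mu\int h\,dm\right|\le C e^{-\beta n}\|g\|_{C^\ell}\|h\|_{C^\ell}.
\end{equation}
They show that $\mu$ is either a Dirac mass or an ergodic SRB measure. In the second case it is called the \emph{limit SRB measure}.

\begin{mainthm}\label{thmB}
If volume is almost exponentially mixing and $\mu$ is the limit SRB measure, then $(M,\mu,f)$ is Bernoulli.
\end{mainthm}

The purpose of this paper is to give a much shorter proof of these two theorems. The results we import into the proof are Oseledets' theorem, Pesin's unstable manifold theorem and Ornstein's criterion for the Bernoulli property. They are stated in Section \ref{sec:prelim}.

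\subsection{Historical background}

A system is \emph{Bernoulli} if it is measurably isomorphic to the shift on a sequence of independent, identically distributed symbols. Ornstein \cite{Orn70} classified such systems by their entropy. Ornstein and Weiss \cite{OW} made his theory available in smooth dynamics by matching pieces of unstable manifolds so that matched orbits stay close. This method gives the Bernoulli property for weakly mixing hyperbolic measures that are smooth (Pesin \cite{Pes}) or SRB (Ledrappier \cite{Led}).

Zero Lyapunov exponents are a real obstruction, because matched orbits may drift apart along the center direction. Katok \cite{Kat} found smooth K systems that are not Bernoulli, and the examples in \cite{DDKN} have arbitrarily fast polynomial mixing. Kanigowski \cite{Kan} used exponential mixing to overcome the drift in homogeneous systems. The principle behind \cite{DKRH} is that exponential mixing brings unstable manifolds exponentially close to each other, while the drift is only subexponential. To exploit it, \cite{DKRH} builds fake center stable foliations, a tool from \cite{BW}, and proves that their holonomies are absolutely continuous. For singular measures, \cite{Mal} also needs covers by exponentially small boxes with little mass near their boundaries. The recent work on skew products by Doucette \cite{Dou} and by Dong and Qiao \cite{DQ} builds on the same constructions.

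As observed in \cite{Mal}, there is a consequence for flows. If a flow satisfies \eqref{H1} with $n$ replaced by a real time, and $\mu$ is SRB for the flow, then each positive time map satisfies the hypotheses of Theorem \ref{thmA}.

\begin{mainthm}\label{thmC}
If $\mu$ is an exponentially mixing SRB measure of a $C^{1+\alpha}$ flow $(f^t)$ on $M$, then $(M,\mu,f^{t})$ is Bernoulli for every $t>0$.
\end{mainthm}

\subsection{Overview of the proof}

We embed $M$ in a Euclidean space, so that measures can be translated and functions can be convolved. Let $\nu$ be an absolutely continuous measure on an unstable manifold, and let $r$ be exponentially small in $n$. Proposition \ref{coupling} couples $\nu$ with any translate of $\nu$ by a vector of length at most $r$, in such a way that coupled orbits stay exponentially close for $n$ steps. We relate two points when their orbits are close, and match each point to a uniformly chosen relative. A double count shows that this nearly preserves volume. Uniqueness of the partner plays no role, so no foliation is needed.

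The coupling shows that $\nu$ hardly distinguishes a function of the first $n$ symbols of an orbit from its convolution at scale $r$. That convolution is smooth, so exponential mixing applies to it. A second use of the coupling replaces $\nu$ by an average of bump densities of radius $r^2$, and it remains to show that most of these bumps equidistribute. Under \eqref{H2} this is immediate. Under \eqref{H1} it follows from a duality argument and a third use of the coupling. We conclude that the past is almost independent, in total variation, of a block of $n$ symbols that starts at time $\lfloor\kappa n\rfloor$, for any fixed $\kappa>0$.

Several ideas come from earlier work. The balance of exponential against subexponential scales, and the initial gap proportional to $n$, are from \cite{DKRH}. Our coupling takes the place of the fake holonomies of \cite{DKRH,Mal}. Thickening an unstable manifold in order to apply mixing goes back to Margulis \cite{Mar}, and the saturation of the past by unstable manifolds to \cite{AS,OW}. Exponentially small Bowen balls are a basic tool in \cite{BORH}. We find shadowing orbits by the Lyapunov--Perron method, and comparing volumes at time $n$ is in the spirit of the classical proofs of absolute continuity \cite{AS,BP}. What we add is the comparison of a leaf with its own translate by double counting, and the smoothing argument built on it.

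\subsection{Notation}

We write $\nu(F)$ for $\int F\,d\nu$. A \emph{coupling} of $\nu$ and $\nu'$ is a pair of random variables with laws $\nu$ and $\nu'$. A \emph{chord} of a subset of Euclidean space is the difference of two of its points. We denote by $m^u$ the $u$-dimensional Hausdorff measure, normalized to be the induced volume on $u$-dimensional submanifolds, and by $\omega$ the volume of the unit ball of $\R^u$. The letter $C$ stands for constants independent of $n$, and all limits are taken as $n\to\infty$ unless stated otherwise.

\section{Preliminaries}\label{sec:prelim}

From now on $\mu$ is an ergodic SRB measure, as it is in both Theorem \ref{thmA} and Theorem \ref{thmB}. Fix a smooth embedding $M\subset\R^N$ and measure distances in $\R^N$. Let $U$ be a thin tubular neighborhood of $M$, with nearest point projection $\Pi\colon U\to M$. We extend $f$ to $U$ as $f\circ\Pi$. The extension, still called $f$, is $C^{1+\alpha}$, and its derivative at $x\in M$ vanishes on $(T_xM)^\perp$. Negative iterates always refer to the original diffeomorphism. For $x,y\in U$ put
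\[
d_n(x,y)=\max_{0\le j\le n}|f^jx-f^jy|.
\]

\subsection{Measure theory}

Let $\cP$ be a finite Borel partition of $M$, and let $\cP(x)$ be the atom containing $x$. The \emph{past} of $\cP$ is $\cP^-=\bigvee_{i\ge1}f^i\cP$. We denote the conditional measures of $\mu$ on its atoms by $\mu_x^-$. For probability measures $\nu,\nu'$ on $M$, set
\[
\bar d_n(\nu,\nu')=\inf\ \frac1{n+1}\sum_{j=0}^n\Prob\big(\cP(f^jX)\ne\cP(f^jY)\big),
\]
where the infimum is over couplings $(X,Y)$ of $\nu$ and $\nu'$.

\begin{definition}
The partition $\cP$ is \emph{very weak Bernoulli} if $\int\bar d_n(\mu_x^-,\mu)\,d\mu(x)\to0$.
\end{definition}

By convexity of $\bar d_n$, the same limit then holds uniformly when we condition on finite portions of the past, which is how the property is often phrased.

\begin{theorem}[Ornstein; see \cite{Orn74} and {\cite[Theorems A and B]{OW}}]\label{ornstein}
If an increasing sequence of finite very weak Bernoulli partitions generates the Borel $\sigma$-algebra, then $(M,\mu,f)$ is Bernoulli.
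\end{theorem}

We will apply this to the partitions given by a generically translated grid.

\begin{lemma}\label{grid}
For $b\in[0,1]^N$ and $q\ge1$, let $\cP_q$ be the partition of $\R^N$ into the half-open cubes of the grid $b+2^{-q}\Z^N$. One can choose $b$ so that each $\cP=\cP_q$ satisfies, for $\mu$-almost every $x$,
\begin{equation}\label{slow}
\min_{|j|\le n}\dist(f^jx,\partial\cP)\ge e^{-o(n)}.
\end{equation}
\end{lemma}

\begin{proof}
The integral of $|\log\dist(x,\partial\cP_q)|$ over $b$ is finite and independent of $x$. By Fubini's theorem, for almost every $b$ we have $\log\dist(\cdot,\partial\cP_q)\in L^1(\mu)$ for all $q$. Birkhoff's theorem for $f$ and $f^{-1}$ then gives $\log\dist(f^jx,\partial\cP_q)=o(|j|)$ almost everywhere.
\end{proof}

Fix such a $b$, and let $\cP$ denote any one of the $\cP_q$. Only finitely many of its cubes meet $U$.

\subsection{Pesin theory}

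Let $u\ge1$ be the number of positive Lyapunov exponents, counted with multiplicity, and fix $\lambda>0$ smaller than all of them. Let $T_xM=E^u_x\oplus E^{cs}_x$ be the Oseledets splitting according to positive and nonpositive exponents. Let $\pi_x$ be the projection of $\R^N$ onto $E^u_x$ along $E^{cs}_x\oplus(T_xM)^\perp$. The \emph{unstable manifold} $W^u(x)$ consists of the $y\in M$ with $\limsup_{j\to\infty}\frac1j\log|f^{-j}x-f^{-j}y|<0$.

\begin{theorem}[Oseledets, Pesin; see \cite{BP,Rue}]\label{pesin}
There is an invariant Borel set of full measure, whose points we call \emph{regular}, on which $\pi_x$ is a Borel function of $x$ and the following hold.
\begin{enumerate}
\item[(R1)] We have $D_xf\,\pi_x=\pi_{fx}D_xf$. For every $\delta>0$ there is a finite function $C_\delta\ge1$ with $C_\delta(fx)\le e^\delta C_\delta(x)$ such that, for all $j\ge0$,
\[
\|D_xf^j(I-\pi_x)\|\le C_\delta(x)e^{\delta j},\qquad \|D_xf^{-j}\pi_x\|\le C_\delta(x)e^{-\lambda j}.
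\]
\item[(R2)] The set $W^u(x)$ is an injectively immersed $C^1$ manifold with tangent space $E^u_x$ at $x$. There is $C(x)<\infty$ such that $|f^{-j}x-f^{-j}y|\le C(x)e^{-\lambda j}|x-y|$ for all $j\ge0$ and all $y$ in some neighborhood of $x$ in $W^u(x)$.
\end{enumerate}
\end{theorem}

For regular $x$, let $L_n(x)$ be the least number $L\ge1$ such that
\begin{equation}\label{Ln}
\|D_{f^ix}f^{j-i}(I-\pi_{f^ix})\|\le L,\qquad \|D_{f^jx}f^{i-j}\pi_{f^jx}\|\le Le^{-\lambda(j-i)}
\end{equation}
whenever $0\le i\le j\le n$. By (R1), $L_n(x)\le C_\delta(x)e^{\delta n}$ for every $\delta>0$. Hence $L_n(x)=e^{o(n)}$.

\subsection{SRB measures}

A measurable partition $\xi$ is \emph{subordinate to $W^u$} if, for almost every $x$, the atom $\xi(x)$ lies in $W^u(x)$ and contains a neighborhood of $x$ in $W^u(x)$. Such partitions exist \cite{LS}. To say that $\mu$ is \emph{SRB} means that it has a positive exponent and that its conditional measures for such a $\xi$ are absolutely continuous with respect to $m^u$.

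\begin{definition}
A probability measure is \emph{$u$-smooth} if it is carried by the regular points of one unstable manifold and is absolutely continuous with respect to $m^u$.
\end{definition}

\begin{lemma}\label{past}
Let $\nu_x$ be the conditional measures of $\mu$ for the partition $\xi\vee\cP^-$. For almost every $x$, the measure $\nu_x$ is $u$-smooth and \eqref{slow} holds $\nu_x$-almost everywhere.
\end{lemma}

\begin{proof}
Let $x$ be regular and satisfy \eqref{slow}. By (R2), every $y$ close enough to $x$ in $W^u(x)$ has $|f^{-j}x-f^{-j}y|<\dist(f^{-j}x,\partial\cP)$ for all $j\ge0$. So $\cP^-(x)$ has nonempty interior in $W^u(x)$. A leaf is separable, so only countably many atoms of $\cP^-$ have interior in it. Thus almost every conditional measure for $\xi$ is carried by countably many atoms of $\cP^-$, and the $\nu_x$ are its normalized restrictions to these atoms. In particular they are absolutely continuous. Finally, a set of full $\mu$-measure has full $\nu_x$-measure for almost every $x$.
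\end{proof}

\section{Constructing the coupling}\label{sec:coupling}

All the geometry in the paper is contained in the next statement. Mixing is not used in its proof.

\begin{proposition}\label{coupling}
Let $\nu$ be $u$-smooth, let $v\in\R^N$ with $|v|\le1$, and let $r=e^{-an}$ with $0<a\le\lambda$. There are couplings $(X_n,Y_n)$ of $\nu$ with itself such that
\begin{enumerate}
\item[(C1)] $\Prob\big(d_n(X_n,Y_n+rv)>r^{3/4}\big)\to0$;
\item[(C2)] $r^{-1}(Y_n-X_n)+\pi_{X_n}v\to0$ in probability.
\end{enumerate}
\end{proposition}

\subsection{Reduction and choice of scales}

The conclusion passes to countable convex combinations of measures, by mixing the couplings and using dominated convergence. A nonnegative density is a countable sum of positive multiples of indicator functions, and an unstable manifold is a countable union of embedded open discs. By Egorov's theorem, a Borel set of regular points in such a disc is, up to an $m^u$-null set, a countable disjoint union of compact sets on which $\frac1n\log L_n\to0$ uniformly. We may therefore assume that
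\[
\nu=\frac{m^u|_K}{m^u(K)},\qquad L:=\sup_{x\in K}L_n(x)=e^{o(n)},
\]
where $K$ is a compact set of regular points in an embedded open $C^1$ disc $W$, and $T_xW=E^u_x$ for $x\in K$. Note that $\|\pi_x\|$ is bounded on $K$, since $\|\pi_x\|\le L_n(x)$ for every $n$.

We use two further scales,
\[
t=r^{1-\alpha/8},\qquad s=r^{1-\alpha/4}\le r^{3/4}.
\]
Each of the quantities
\begin{equation}\label{scales}
r/t,\qquad t/s,\qquad s^\alpha,\qquad s^{1+\alpha}/r,\qquad e^{-\lambda n}t/r
\end{equation}
decays exponentially in $n$, and so still tends to $0$ after multiplication by any fixed power of $nL$. In the rest of this section $n$ is large, and every $O(\cdot)$ and $o(\cdot)$ is uniform in $x\in K$ and in the other points and vectors involved.

Given $x\in K$, write
\[
x_j=f^jx,\qquad A_j=D_{x_j}f,\qquad E_j=E^u_{x_j},\qquad \pi_j=\pi_{x_j},\qquad J(x)=|\det D_xf^n|_{E_0}|.
\]
A vector $z_j$ at time $j$ splits as $z_j^u=\pi_jz_j$ plus $z_j^c=z_j-z_j^u$. Since $f$ is $C^{1+\alpha}$, the remainder
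\[
\theta_j(z)=f(x_j+z)-x_{j+1}-A_jz
\]
vanishes at $0$ and satisfies $\|D\theta_j\|\le Cs^\alpha$ on $\{|z|\le2s\}$.

In a neighborhood of $x$ of uniform size, $W$ is a graph $\{x+q+\gamma(q)\}$, where $q$ ranges over a ball in $E_0$ and $\gamma$ takes values in $\ker\pi_0$. We have $\gamma(0)=0$, and $\|D_q\gamma\|\to0$ as $q\to0$, uniformly in $x\in K$. Hence the chords and tangent vectors $z_0$ of the part of $W$ within distance $3s$ of $x$ satisfy
\begin{equation}\label{flat}
|z_0^c|\le o(1)|z_0^u|.
\end{equation}

\subsection{A linear estimate}

For a finite sequence $z=(z_j)$ we write $\|z\|=\max_j|z_j|$.

\begin{lemma}\label{linear}
Let $k\le n$, and suppose that $z_0,\dots,z_k\in\R^N$ satisfy $z_{j+1}=A_jz_j+e_j$ for $0\le j<k$. Then
\begin{equation}\label{lin1}
|z_j^u|\le Le^{-\lambda(k-j)}|z_k^u|+nL\|e\|,\qquad |z_j^c|\le L|z_0^c|+nL\|e\|.
\end{equation}
If $|z_0^c|\le|z_0^u|$, then
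\begin{equation}\label{lin2}
\|z\|\le 2L^2|z_k^u|+3nL^2\|e\|.
\end{equation}
If in addition $\|e\|\le Cs^\alpha\|z\|$, then
\begin{equation}\label{lin3}
\|z\|\le3L^2|z_k^u|,\qquad\text{and}\qquad |z_n^c|\le o(1)|z_n^u|\ \text{ when }k=n.
\end{equation}
\end{lemma}

\begin{proof}
Solve the recursion backwards for the $u$ component and forwards for the $c$ component:
\begin{align*}
z_j^u&=D_{x_k}f^{j-k}z_k^u-\sum_{j\le i<k}D_{x_{i+1}}f^{j-i-1}\pi_{i+1}e_i,\\
z_j^c&=D_{x_0}f^{j}z_0^c+\sum_{0\le i<j}D_{x_{i+1}}f^{j-i-1}(I-\pi_{i+1})e_i.
\end{align*}
Now \eqref{lin1} follows from \eqref{Ln}. If $|z_0^c|\le|z_0^u|$, inserting the bound for $|z_0^u|$ into the bound for $|z_j^c|$ gives
\[
|z_j^c|\le L^2e^{-\lambda k}|z_k^u|+2nL^2\|e\|,
\]
and \eqref{lin2} follows. Under the last hypothesis, the final term of \eqref{lin2} is $o(1)\|z\|$, which gives $\|z\|\le 3L^2|z_k^u|$. For $k=n$, the preceding display then yields $|z_n^c|\le(L^2e^{-\lambda n}+6CnL^4s^\alpha)|z_n^u|$.
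\end{proof}

\subsection{Bowen balls in a translated leaf}

For $x\in K$ and $|w|\le r$, define
\[
B(x,w)=\{y\in W: d_n(x,y+w)\le2s\},\qquad \psi(y)=f^n(y+w)-x_n.
\]

\begin{lemma}\label{bowen}
The following hold.
\begin{enumerate}
\item Every chord $z_n$ of $\psi(B(x,w))$ satisfies $|z_n^c|\le o(1)|z_n^u|$.
\item At each point of $B(x,w)$, the Jacobian of $\pi_n\circ\psi\colon W\to E_n$ is $(1+o(1))J(x)$.
\item For each $p\in E_n$ with $|p|\le t$, there is $y\in W$ such that $\pi_n\psi(y)=p$ and
\[
d_n(x,y+w)\le s,\qquad |\psi(y)-p|=o(t),\qquad |y-x+\pi_xw|=o(r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $y,y'\in B(x,w)$, let $z_j=f^j(y+w)-f^j(y'+w)$. Then $|z_{j+1}-A_jz_j|\le Cs^\alpha|z_j|$, and $z_0=y-y'$ satisfies \eqref{flat}. Apply \eqref{lin3}.

(2) Let $y\in B(x,w)$. For $z_0\in T_yW$, let $z_j=D_{y+w}f^jz_0$. Again $|z_{j+1}-A_jz_j|\le Cs^\alpha|z_j|$ and \eqref{flat} holds. By \eqref{lin3} with $k=j$, both $|z_0|$ and $|z_j|$ are at most $3L^2|z_j^u|$. So the map $\Lambda_j\colon T_yW\to E_j$ given by $z_0\mapsto z_j^u$ is an isomorphism, and
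\[
|z_{j+1}^u-A_jz_j^u|\le L\cdot Cs^\alpha|z_j|\le 3CL^3s^\alpha|z_j^u|.
\]
In other words, $\Lambda_{j+1}\Lambda_j^{-1}=A_j|_{E_j}+O(L^3s^\alpha)$. The inverse of $A_j|_{E_j}$ has norm at most $\sup_M\|Df^{-1}\|$. Multiplying determinants, we get
\[
|\det\Lambda_n|=\big(1+O(L^3s^\alpha)\big)^nJ(x)\,|\det\Lambda_0|=(1+o(1))J(x),
\]
because $|\det\Lambda_0|=1+o(1)$ by \eqref{flat}. Finally, $\Lambda_n$ is the derivative of $\pi_n\circ\psi$ at $y$.

(3) Given $z=(z_0,\dots,z_n)$ with $\|z\|\le s$, define $z'=\Gamma z$ by
\[
z'_{j+1}=A_jz'_j+\theta_j(z_j),\qquad (z_n')^u=p,\qquad z_0'=w+q+\gamma(q)\ \text{ with }q\in E_0.
\]
The first two conditions determine the $u$ components of $z'$, by backward recursion. They give $q=(z_0')^u-\pi_0w$, and forward recursion then determines the $c$ components. Since $|\theta_j(z_j)|\le Cs^{1+\alpha}$, \eqref{lin1} and \eqref{scales} give
\[
|(z_0')^u|\le Le^{-\lambda n}t+CnLs^{1+\alpha}=o(r).
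\]
Hence $q=O(r)$, so $\gamma(q)$ is defined and is $o(r)$. Therefore
\begin{equation}\label{location}
q+\gamma(q)=-\pi_0w+o(r),
\end{equation}
and $z_0'=O(r)$. Using \eqref{lin1} again, for every $j$ we have
\begin{equation}\label{size}
|(z'_j)^u|\le Lt+o(r)=o(s),\qquad |(z'_j)^c|=O(Lr)=o(t).
\end{equation}
So $\Gamma$ maps the ball $\{\|z\|\le s\}$ into itself.

For two sequences $z,\tilde z$ in this ball, $\Gamma z-\Gamma\tilde z$ starts with a chord of $W$ satisfying \eqref{flat}, and its $u$ component at time $n$ is zero. By \eqref{lin2},
\[
\|\Gamma z-\Gamma\tilde z\|\le3CnL^2s^\alpha\|z-\tilde z\|.
\]
Thus $\Gamma$ is a contraction. Its fixed point satisfies $x_j+z_j=f^j(y+w)$ for $0\le j\le n$, where $y=x+q+\gamma(q)\in W$. The required estimates are \eqref{location} and \eqref{size}.
\end{proof}

\subsection{Proof of Proposition \ref{coupling}}

Put $w=rv$. Choose $\varepsilon_n\to0$ so that the two errors in Lemma \ref{bowen}(3) are at most $\varepsilon_nt$ and $\varepsilon_nr$. Let $R$ be the Borel set of pairs $(x,y)\in K\times W$ such that
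\[
d_n(x,y+w)\le s,\qquad |f^nx-f^n(y+w)|\le t,\qquad |y-x+\pi_xw|\le\varepsilon_nr.
\]
We estimate its sections $R_x\subset W$ and $R^y\subset K$.

Let $x\in K$. By Lemma \ref{bowen}(3), the image of $R_x$ under $\pi_n\circ\psi$ contains the ball of radius $(1-\varepsilon_n)t$ in $E_n$. By Lemma \ref{bowen}(2) and the area formula,
\begin{equation}\label{rows}
m^u(R_x)\ge(1-o(1))\frac{\omega t^u}{J(x)}.
\end{equation}

Now let $y\in W$ with $R^y\neq\emptyset$, and pick $x'\in R^y$. Then $R^y\subset B(x',0)$. By Lemma \ref{bowen}(1), the orthogonal projection onto $E^u_{f^nx'}$ changes distances in $f^nR^y$ by a factor $1+o(1)$. Also, $f^nR^y$ lies in the ball of radius $t$ about $f^n(y+w)$, so its projection lies in a $u$-dimensional ball of radius $t$. Since $f^n|_W$ is injective and has Jacobian $J$ on $K$,
\begin{equation}\label{columns}
\int_{R^y}J\,dm^u=m^u(f^nR^y)\le(1+o(1))\,\omega t^u.
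\end{equation}

Choose $X_n$ with law $\nu$, and then choose $Y_n'$ according to normalized volume on $R_{X_n}$. The pair $(X_n,Y_n')$ lies in $R$, so it satisfies (C1) and (C2). By \eqref{rows} and \eqref{columns}, the density of $Y_n'$ at a point $y\in W$ is
\[
\frac1{m^u(K)}\int_{R^y}\frac{dm^u(x)}{m^u(R_x)}\le\frac{1+o(1)}{m^u(K)}.
\]
This density vanishes outside the $O(r)$-neighborhood of $K$ in $W$. As $K$ is compact, the volume of that neighborhood tends to $m^u(K)$. So the law of $Y_n'$ converges to $\nu$ in total variation. Modifying $Y_n'$ on an event of probability $o(1)$ gives a variable $Y_n$ with law exactly $\nu$, and (C1) and (C2) persist. \qed

\section{From mixing to equidistribution}\label{sec:equi}

Fix $\kappa\in(0,1)$. Choose $a>0$ with $2a\le\lambda$ and $(2N+3\ell)a<\beta\kappa$, and set
\[
k=\lfloor\kappa n\rfloor,\qquad r=e^{-an},\qquad \rho=r^2.
\]
Then Proposition \ref{coupling} applies at both scales $r$ and $\rho$, and
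\begin{equation}\label{budget}
\rho^{3/4}=o(r),\qquad \rho^{-N-\ell}r^{-\ell}e^{-\beta k}\to0.
\end{equation}

Fix a smooth probability density $\phi$ supported in the unit ball of $\R^N$. For a bounded Borel function $F$ on $U$, extended by zero to $\R^N$, let
\[
S_rF(x)=\int F(x+rv)\phi(v)\,dv,
\]
and define $S_\rho$ in the same way. If $|F|\le1$, then $S_rF$ is $C/r$-Lipschitz and $\|S_rF\|_{C^\ell}\le Cr^{-\ell}$.

Let $\cF_n$ be the finite set of functions $F\colon U\to\{0,1\}$ such that $F(x)$ depends only on $(\cP(x),\cP(fx),\dots,\cP(f^nx))$. Put
\[
g_F=S_rF-\mu(S_rF),\qquad \cG_n=\{\pm g_F: F\in\cF_n\}.
\]
Every $g\in\cG_n$ is $C/r$-Lipschitz and satisfies $|g|\le1$, $\mu(g)=0$ and $\|g\|_{C^\ell}\le Cr^{-\ell}$.

\subsection{Smoothing along unstable manifolds}

\begin{lemma}\label{smoothing}
Let $\nu$ be a $u$-smooth measure for which \eqref{slow} holds almost everywhere. Then
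\[
\max_{F\in\cF_n}|\nu(F-S_rF)|\to0
\qquad\text{and}\qquad
\max_{g\in\cG_n}\big|\nu\big(g\circ f^k-S_\rho(g\circ f^k)\big)\big|\to0.
\]
\end{lemma}

\begin{proof}
Fix $v$ in the unit ball, and take the couplings of Proposition \ref{coupling} at scale $r$. By (C1) and \eqref{slow}, with probability tending to $1$ the points $f^jX_n$ and $f^j(Y_n+rv)$ lie in the same cube for all $0\le j\le n$. On that event $F(X_n)=F(Y_n+rv)$ for every $F\in\cF_n$. Hence
\[
\max_{F\in\cF_n}\left|\int \big(F(y)-F(y+rv)\big)\,d\nu(y)\right|\to0.
\]
Next take the couplings at scale $\rho$. By (C1), with probability tending to $1$ we have $|g(f^kX_n)-g(f^k(Y_n+\rho v))|\le C\rho^{3/4}/r$ for every $g\in\cG_n$. By \eqref{budget},
\[
\max_{g\in\cG_n}\left|\int \big(g(f^ky)-g(f^k(y+\rho v))\big)\,d\nu(y)\right|\to0.
\]
Integrate both limits against $\phi(v)\,dv$, using dominated convergence.
\end{proof}

\subsection{Equidistribution of exponentially small bumps}

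The next lemma is the only place where a rate of mixing is used.

\begin{lemma}\label{bumps}
Let $\Psi_n(x)=\max_{g\in\cG_n}S_\rho(g\circ f^k)(x)=\max_{g\in\cG_n}|S_\rho(g\circ f^k)(x)|$. If \eqref{H1} or \eqref{H2} holds, then $\mu(\Psi_n)\to0$.
\end{lemma}

\begin{proof}
\emph{Suppose that \eqref{H2} holds.} For $x\in M$, let $h_x\,dm$ be the image of $\phi(v)\,dv$ under $v\mapsto\Pi(x+\rho v)$. The density $h_x$ is obtained by integrating $\rho^{-N}\phi((\cdot-x)/\rho)$ along the fibers of $\Pi$ against a fixed smooth weight. So $\|h_x\|_{C^\ell}\le C\rho^{-N-\ell}$. For $g\in\cG_n$ we have $\mu(g)=0$, and \eqref{H2} gives
\[
|S_\rho(g\circ f^k)(x)|=\left|\int(g\circ f^k)\,h_x\,dm\right|\le C\rho^{-N-\ell}r^{-\ell}e^{-\beta k}.
\]
By \eqref{budget}, $\Psi_n\to0$ uniformly on $M$.

\emph{Suppose that \eqref{H1} holds.} We first replace the maximum by a single test function of two variables. Fix $\eta>0$, and a smooth compactly supported $\chi\ge0$ on $\R^N$ whose integer translates sum to $1$. Let $\chi_i(x)=\chi(x/(\eta\rho)-i)$, and let $\cI$ be the set of $i\in\Z^N$ for which the support of $\chi_i$ meets $M$. Then $\#\cI\le C(\eta\rho)^{-N}$. For each $i\in\cI$, choose a point of $M$ in the support of $\chi_i$, and a function $g_i\in\cG_n$ that attains the maximum defining $\Psi_n$ at that point. Define
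\[
\Phi(x,y)=\sum_{i\in\cI}\chi_i(x)g_i(y),\qquad x\in\R^N,\ y\in M.
\]
Then $|\Phi|\le1$, and $\Phi$ is $C/(\eta\rho)$-Lipschitz in $x$ and $C/r$-Lipschitz in $y$. Here $C$ does not depend on $\eta$.

The functions $S_\rho(g\circ f^k)$ are all $C/\rho$-Lipschitz. So $\Psi_n\le S_\rho(g_i\circ f^k)+C\eta$ on the support of $\chi_i$. Multiplying by $\chi_i$, summing and integrating, we obtain
\begin{equation}\label{dual}
\mu(\Psi_n)\le C\eta+\int Q_n(v)\phi(v)\,dv,\qquad Q_n(v)=\int\Phi\big(x,f^k(x+\rho v)\big)\,d\mu(x).
\end{equation}

Fix $v$ in the unit ball. We use the coupling to move the translation from the second variable of $\Phi$ to the first. Apply Proposition \ref{coupling} at scale $\rho$ to a $u$-smooth measure. By (C1), (C2) and the Lipschitz bounds on $\Phi$,
\[
\Phi\big(Y_n,f^k(Y_n+\rho v)\big)-\Phi\big(X_n-\rho\,\pi_{X_n}v,\,f^kX_n\big)\to0\quad\text{in probability}.
\]
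Take expectations. Since $\mu$ is an average of $u$-smooth measures by Lemma \ref{past}, dominated convergence gives
\begin{equation}\label{moved}
Q_n(v)=\int\Phi\big(x-\rho\,\pi_xv,\,f^kx\big)\,d\mu(x)+o(1).
\end{equation}

The measurable map $x\mapsto\pi_xv$ is a limit in $\mu$-measure of smooth maps. So there is a smooth $V\colon M\to\R^N$, independent of $n$, such that
\[
\int\min\{2,\,C\eta^{-1}|\pi_xv-V(x)|\}\,d\mu(x)<\eta,
\]
where $C$ is the constant in the Lipschitz bound for $\Phi$. Replacing $\pi_xv$ by $V(x)$ then changes the integral in \eqref{moved} by less than $\eta$. The function $x\mapsto\chi_i(x-\rho V(x))$ has $C^\ell$ norm $O(\rho^{-\ell})$, with a constant depending on $\eta$ and $V$, and $\mu(g_i)=0$. By \eqref{H1} and \eqref{budget},
\[
\sum_{i\in\cI}\int\chi_i(x-\rho V(x))\,g_i(f^kx)\,d\mu(x)=O\big(\rho^{-N-\ell}r^{-\ell}e^{-\beta k}\big)\to0.
\]
Thus $\limsup Q_n(v)\le\eta$ for every $v$ in the unit ball. Since $|Q_n|\le1$, Fatou's lemma and \eqref{dual} give $\limsup\mu(\Psi_n)\le(C+1)\eta$. As $\eta$ was arbitrary, the lemma follows.
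\end{proof}

\section{From equidistribution to Bernoulli}

\subsection{Independence from the past}

\begin{proposition}\label{independence}
Suppose that \eqref{H1} or \eqref{H2} holds. For every $\kappa\in(0,1)$, the functions
\[
\Delta_n(x)=\max_{F\in\cF_n}\big|\mu_x^-(F\circ f^{\lfloor\kappa n\rfloor})-\mu(F)\big|
\]
satisfy $\mu(\Delta_n)\to0$.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec:equi}. For a measurable partition $\cA$ and a family of bounded functions $H_F$ indexed by $F\in\cF_n$, set
\[
[H_F]_{\cA}=\int\max_{F\in\cF_n}\big|\E_\mu(H_F\mid\cA)\big|\,d\mu.
\]
This is a seminorm on such families. By Jensen's inequality, it can only increase when $\cA$ is refined. We must show that $[F\circ f^k-\mu(F)]_{\cP^-}\to0$. Write
\begin{align*}
F\circ f^k-\mu(F)={}&(F-S_rF)\circ f^k-\mu(F-S_rF)\\
&+\big(g_F\circ f^k-S_\rho(g_F\circ f^k)\big)+S_\rho(g_F\circ f^k).
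\end{align*}
We bound the four terms in turn.

The partition $f^{-k}\cP^-$ refines $\cP^-$, and $\mu$ is invariant. Hence
\begin{align*}
[(F-S_rF)\circ f^k]_{\cP^-}&\le[(F-S_rF)\circ f^k]_{f^{-k}\cP^-}\\
&=[F-S_rF]_{\cP^-}\le[F-S_rF]_{\xi\vee\cP^-}.
\end{align*}
The last quantity equals $\int\max_F|\nu_x(F-S_rF)|\,d\mu(x)$. It tends to $0$ by Lemma \ref{past}, Lemma \ref{smoothing} and dominated convergence.

The second term is constant. Its seminorm is $[F-S_rF]_{\cA}$ for the trivial partition $\cA$, so it obeys the same bound.

For the third term, refine $\cP^-$ to $\xi\vee\cP^-$, and use the second limit in Lemma \ref{smoothing} with dominated convergence.

For the fourth term, refining $\cP^-$ to the partition into points gives the bound $\mu(\Psi_n)$. This tends to $0$ by Lemma \ref{bumps}.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

In both theorems $\mu$ is an ergodic SRB measure, and \eqref{H1} or \eqref{H2} holds. Let $\cP$ be one of the partitions of Lemma \ref{grid}. Fix $\kappa\in(0,1)$ and let $k=\lfloor\kappa n\rfloor$.

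The number $\Delta_n(x)$ is the total variation distance between the laws of the word $(\cP(f^jy))_{k\le j\le k+n}$ when $y$ is distributed according to $\mu_x^-$ and according to $\mu$. So these two measures can be coupled in such a way that the words agree with probability $1-\Delta_n(x)$. The times $0\le j<k$ contribute at most $\kappa$ to $\bar d_n$. Therefore
\[
\bar d_n(\mu_x^-,\mu)\le\kappa+\Delta_n(x).
\]
By Proposition \ref{independence}, $\limsup\int\bar d_n(\mu_x^-,\mu)\,d\mu(x)\le\kappa$. Since $\kappa$ is arbitrary, $\cP$ is very weak Bernoulli.

The partitions $\cP_q$ increase with $q$ and their diameters tend to $0$, so they generate the Borel $\sigma$-algebra. By Theorem \ref{ornstein}, $(M,\mu,f)$ is Bernoulli. Its entropy is finite because $f$ is Lipschitz, so the Bernoulli shift may be taken over a finite alphabet. This proves Theorems \ref{thmA} and \ref{thmB}, and with them Theorem \ref{thmC}. \qed

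\end{document}
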